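\documentclass{amsart}
\usepackage{amssymb}

\title{Abelian Groups of Quantum Collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Wstar}{\mathbf{W^*}}
\newcommand{\stensor}{\mathbin{\overline{\otimes}}}
\renewcommand{\o}{\vphantom{M}^\circ}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\renewcommand{\S}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathbb C}

\begin{document}

\begin{abstract}
We determine the abelian groups in Kornell's category of quantum collections. If a collection has an associative and commutative multiplication for which $ax=b$ is always solvable, then its $W^*$-algebra is the von Neumann algebra of a locally compact group. No Haar weight, antipode, counit, multiplicative unitary or supply of characters is assumed. We also determine which commutative semigroups of collections have a Haar weight, and show that its support is always a group.
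\end{abstract}
\maketitle

\section{Introduction}

Let $\Wstar$ be the category of $W^*$-algebras and unital normal $*$-homomorphisms. Kornell \cite{Kornell12} proposed that its opposite $\o\Wstar$ be treated as a category of set-like objects, the quantum collections, with the spatial tensor product $\stensor$ as the Cartesian product. He showed that it has function spaces. We ask whether ordinary algebraic axioms, read in this category, define the right objects.

Groups are the natural test, because noncommutative mathematics already has an answer in mind: the locally compact quantum groups. Their definition \cite{KV}, however, postulates Haar weights, which are no part of the ordinary notion of a group. An ordinary abelian group is just a nonempty commutative semigroup in which $ax=b$ is always solvable. These axioms never duplicate a variable, so they make sense for collections, which have no diagonal maps.

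A \emph{commutative semigroup} is a nonzero $W^*$-algebra $\M$ with a morphism $\Delta:\M\to\M\stensor\M$ such that $(\Delta\stensor 1)\Delta=(1\stensor\Delta)\Delta$, and such that the flip fixes each $\Delta(a)$. The algebra $\M$ need not be commutative. The semigroup has \emph{division} in case
\[
\Delta(e)(f\otimes 1)\neq 0\qquad\text{for all nonzero projections } e,f\in\M.
\]
In words, ``$a$ has the property $f$'' never rules out ``$ax$ has the property $e$''.

\begin{theorem}\label{Introduction.A}
A commutative semigroup $(\M,\Delta)$ has division if and only if it is isomorphic to the von Neumann algebra $L(G)$ of a locally compact group $G$, with $\Delta(\lambda(g))=\lambda(g)\otimes\lambda(g)$. The group $G$ is unique up to isomorphism.
\end{theorem}

Thus, the abelian groups of $\o\Wstar$ are exactly the Pontryagin duals of arbitrary locally compact groups. The group $G$ consists of the unitaries that are \emph{group-like}, in the sense that $\Delta(g)=g\otimes g$. The hypotheses do not visibly provide any such unitary other than $1$, and there are infinite-dimensional commutative semigroups that have no other.

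We obtain Theorem \ref{Introduction.A} from a theorem about all commutative semigroups. An \emph{ideal} is a nonzero projection $p$ with $\Delta(p)\geq p\otimes 1$. A weight $\varphi$ is \emph{invariant} in case $\varphi((\omega\stensor 1)\Delta(a))=\varphi(a)$ for all $a\in\M_+$ and all normal states $\omega$.

\begin{theorem}\label{Introduction.B}
For a commutative semigroup $(\M,\Delta)$, the following are equivalent:
\begin{enumerate}
\item There is a smallest ideal $p$.
\item The element $1$ is $w^*$-isolated among the positive group-like elements.
\item There is a nonzero normal semifinite invariant weight.
\end{enumerate}
In this case, the group-like unitaries form a locally compact group $G$, they commute with $p$, and $gp\mapsto\lambda(g)$ extends to an isomorphism $p\M p\cong L(G)$.
\end{theorem}

Neither theorem has a separability hypothesis. Both use the commutativity of the multiplication. We do not settle whether two-sided division characterizes locally compact quantum groups in general.

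The prototype of these results is the Weil--Mackey theorem \cite{Weil,Mackey}, which recovers a locally compact group from a group with a quasi-invariant measure. The known characterizations of $L(G)$ start from more structure than we do. Takesaki \cite{Takesaki} and the theory of Kac algebras \cite{ES} assume an involution and a Haar weight, and Baaj and Skandalis \cite{BS} assume a multiplicative unitary. Kuznetsova's duality \cite{Kuznetsova} avoids Haar measure, but assumes a coinvolution and recovers $C^*(G)^{**}$. The Banach-algebraic characterizations of Rieffel \cite{Rieffel} and of Lau and Pham \cite{LauPham} work from a given supply of characters. Within Kornell's program, Vaes showed that the group axioms characterize discrete quantum groups when $\M$ is a direct sum of matrix algebras with a counit; see \cite{Kornell20,CK}. That result needs no commutativity.

The closest predecessor of Theorem \ref{Introduction.B} is Taylor's critical point theorem \cite{Taylor67,Taylor73}. It is essentially the case in which $\M$ is commutative and the Banach algebra $\M_*$ is semisimple, and condition (2) is his. Walter \cite{Walter} studied the analogous positive elements for Fourier--Stieltjes algebras. Our proof also borrows the eigenvector arguments of Krein--Rutman \cite{KR} and Choquet--Deny \cite{CD}, the idea of L\'evy's concentration function, and the inclusion--exclusion criterion for subnormality of Agler \cite{Agler} and Athavale \cite{Athavale}.

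Section 2 collects background on $L(G)$, and Section 3 sets up semigroups of collections. Section 4 constructs the smallest ideal. Section 5 produces approximately invariant functionals that neither vanish nor blow up. Section 6 obtains characters from them, by a de Finetti argument. Section 7 identifies the regular representation, and Section 8 proves both theorems. Section 9 gives examples. Section 10 is an appendix containing three elementary lemmas about $L(G)$.

\section{Background: Locally Compact Groups}

Let $G$ be a locally compact group with left regular representation $\lambda$, and let $\Delta_G$ be the comultiplication of $L(G)=\lambda(G)''$. We use the following standard facts.

The predual of $L(G)$ is the Fourier algebra $A(G)$, whose spectrum is $G$. The product of a function in $A(G)$ and a coefficient of a continuous unitary representation lies in $A(G)$ \cite{Eymard}. The Plancherel weight on $L(G)$ is normal, semifinite, faithful and invariant \cite{ES,KV}.

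Let $u$ be a continuous unitary representation, and let $\N=u(G)''$. We identify $\N_*$ with a space $B$ of functions on $G$. Multiplying the central supports of $u$ and $\lambda$ in $(u\oplus\lambda)(G)''$ yields central projections $z\in\N$ and $z'\in L(G)$, together with an isomorphism $z\N\cong z'L(G)$ that sends $zu(g)$ to $z'\lambda(g)$. The space $B\cap A(G)$ consists of the functionals supported by $z$, or equivalently by $z'$. We call $z$ the \emph{regular part} of $u$. It is nonzero iff $u$ is not disjoint from $\lambda$.

Let $E$ be a nondegenerate representation of $C_0(G)$, and let $U$ be a continuous unitary representation with $U(g)E(F)U(g)^*=E(F(g^{-1}\,\cdot))$. The imprimitivity theorem \cite{Folland} says that $(E,U)$ is a multiple of the pair given by multiplication and left translation on $L^2(G)$.

Finally, the commutation theorem implies that an element of $\M\stensor\M$ whose left and right slices lie in a $W^*$-subalgebra $\N$ belongs to $\N\stensor\N$.

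\section{Semigroups of Collections}

Fix a commutative semigroup $(\M,\Delta)$. All functionals on $\M$, and in particular all states, are understood to be normal. Let $\M\subseteq\B(\H)$ be the universal normal representation. Every functional is of the form $\omega_{\xi,\zeta}=\langle\,\cdot\,\xi,\zeta\rangle$ with $\|\omega_{\xi,\zeta}\|=\|\xi\|\|\zeta\|$, and every positive functional is of the form $\omega_\xi=\omega_{\xi,\xi}$.

The predual $\M_*$ is a commutative Banach algebra for the product $\omega\sigma=(\omega\stensor\sigma)\Delta$. We write $P_\omega=(\omega\stensor1)\Delta=(1\stensor\omega)\Delta$, so that
\[
\sigma(P_\omega a)=\omega(P_\sigma a)=(\omega\sigma)(a),\qquad P_\omega P_\sigma=P_{\omega\sigma}.
\]
For unit vectors $\xi$ and $\zeta$, we have the Schwarz inequality
\begin{equation}\label{Schwarz}
(P_{\omega_{\xi,\zeta}}a)^*(P_{\omega_{\xi,\zeta}}a)\leq P_{\omega_\xi}(a^*a).
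\end{equation}

In the language of \cite{Kornell12}, currying the multiplication gives a function from $\o\M$ to the function space $\o\M^{*\M}$, which sends each element to its translation. A state $\omega$ therefore selects a translation at random, and $P_\omega$ is the resulting quantum operation.

Let $\Sigma$ be the set of group-like elements, including $0$. It is the set of multiplicative linear functionals on $\M_*$, so it is a $w^*$-compact subset of the unit ball. It is closed under products and adjoints. Let $G\subseteq\Sigma$ be the topological group of its unitary elements, and write $\hat\omega(g)=\omega(g)$ for $g\in\Sigma$.

\begin{definition}
An element $0\leq\chi\leq1$ is \emph{submultiplicative} in case $P_\omega\chi\leq\omega(\chi)\chi$ for all states $\omega$.
\end{definition}

\begin{lemma}\label{Semigroups.A}
For a projection $f\neq1$, the following are equivalent: $1-f$ is an ideal; $f$ is submultiplicative; $P_\omega f\leq f$ for all states $\omega$.
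\end{lemma}

\begin{proof}
If $1-f$ is an ideal, then $\Delta(f)\leq f\otimes1$. By symmetry $\Delta(f)\leq f\otimes f$, so $f$ is submultiplicative. This implies the third condition. The third condition implies that $\Delta(f)$ annihilates $\H\otimes(1-f)\H$, so $1-f$ is an ideal.
\end{proof}

\begin{lemma}\label{Semigroups.B}
Let $\K\subseteq\M_+$ be a hereditary convex cone whose intersection with the unit ball is $w^*$-closed. Then $\K=f\M_+f$ for a projection $f$. If $1\notin\K$ and $P_\omega\K\subseteq\K$ for all states $\omega$, then $1-f$ is an ideal.
\end{lemma}

\begin{proof}
If $a\in\K$, then $a(a+\epsilon)^{-1}\leq a/\epsilon$, so the support of $a$ is in $\K$. These supports are directed, and we let $f$ be their supremum. For the second claim, $P_\omega f$ is a contraction in $f\M_+f$, so Lemma \ref{Semigroups.A} applies.
\end{proof}

\section{The Smallest Ideal}

A positive group-like element behaves like $e^{-h}$ for an additive quantity $h\geq0$, which can only grow under multiplication. We show that such quantities account for all exponential decay.

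\begin{lemma}\label{Smallest.A}
Let $\mu$ be a state and let $\rho>0$. Suppose that there are $a_n\in\M_+$ with $\|a_n\|=1$ and $\|P_\mu a_n-\rho a_n\|\to0$. Then $\rho=\mu(\chi)$ for a positive $\chi\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\D$ be the set of all $a\in\M_+$ such that $\mu(a)=1$, $P_\mu a=\rho a$, and $P_\omega a\leq a$ for all states $\omega$. For such $a$ and $\omega$, we have $\rho\,\omega(a)=\mu(P_\omega a)\leq1$. Hence $\D$ is $w^*$-compact and convex.

We first show that $\D$ is nonempty. Given a finite set $F$ of states and $0<t<1$, put
\[
Q=\prod_{\omega\in F}\sum_{k\geq0}t^kP_\omega^k .
\]
For $a\geq0$ and $\omega\in F$, we have $Qa\geq a$ and $tP_\omega Qa\leq Qa$. Thus, the elements $b_n=Qa_n/\|Qa_n\|$ also satisfy $\|P_\mu b_n-\rho b_n\|\to0$. Choose states $\theta_n$ with $\theta_n(b_n)\to1$. Then $\mu(P_{\theta_n}b_n)=\theta_n(P_\mu b_n)\to\rho$. Any $w^*$-cluster point $c$ of $P_{\theta_n}b_n$ therefore satisfies
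\[
0\leq c\leq1,\qquad \mu(c)=\rho,\qquad P_\mu c=\rho c,\qquad tP_\omega c\leq c\quad(\omega\in F).
\]
As $F$ increases and $t\to1$, any cluster point of $c/\rho$ lies in $\D$.

Each state $\omega$ defines a continuous map $a\mapsto(a+P_\omega a)/\mu(a+P_\omega a)$ from $\D$ to itself. By Zorn's lemma, there is a minimal nonempty compact convex set $\D_0\subseteq\D$ that is invariant under all these maps. By the Schauder--Tychonoff theorem, each $P_\omega$ has an eigenvector in $\D_0$. The corresponding eigenspace meets $\D_0$ in an invariant compact convex set, so it contains $\D_0$. Hence any $a\in\D_0$ is an eigenvector of every $P_\omega$, with eigenvalue $\mu(P_\omega a)=\rho\,\omega(a)$. The element $\chi=\rho a$ satisfies $P_\omega\chi=\omega(\chi)\chi$, so it is group-like.
\end{proof}

For a state $\mu$ and $a\in\M_+$, write
\[
\gamma(\mu)=\sup\{\mu(\chi)\mid \chi\in\Sigma,\ \chi\geq0,\ \chi\neq1\},\qquad
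r_\mu(a)=\limsup_k\|P_\mu^ka\|^{1/k}.
\]
Condition (2) of Theorem \ref{Introduction.B} holds iff $\gamma(\mu)<1$ for some state $\mu$. To see this, average the finitely many states that define a neighborhood of $1$.

\begin{lemma}\label{Smallest.B}
Let $\gamma(\mu)<\rho<1$. There is a constant $C$ such that
\begin{equation}\label{Three}
\rho^{-k}\|P_\mu^ka\|\leq C\big(\|a\|+\rho^{-n}\|P_\mu^na\|\big)\qquad(a\in\M_+,\ 0\leq k<n).
\end{equation}
Furthermore, there is no $a\in\M_+$ with $r_\mu(a)=\rho$.
\end{lemma}

\begin{proof}
Write $P=P_\mu$. By Lemma \ref{Smallest.A}, there is $C>0$ with $\|b\|\leq C\|(\rho-P)b\|$ for all $b\geq0$. The element $b=\sum_{k<n}\rho^{-k-1}P^ka$ satisfies $(\rho-P)b=a-\rho^{-n}P^na$. This proves \eqref{Three}.

Choose $0<\delta<\min(\rho,1/4C)$, and put $s=\rho+\delta$. The series $Jb=\sum_ks^{-k-1}P^kb$ maps the cone $\{b\geq0\mid r_\mu(b)\leq\rho\}$ into itself, and $(s-P)Jb=b$. Hence $\|Jb\|\leq C\|b\|+C\delta\|Jb\|$, so $\|Jb\|\leq2C\|b\|$. For $a$ in this cone, the series
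\[
\sum_{j\geq1}(2\delta)^{j-1}J^ja=\sum_{k\geq0}(\rho-\delta)^{-k-1}P^ka
\]
is therefore bounded; the rearrangement is valid because all terms are positive. Thus $r_\mu(a)\leq\rho-\delta$.
\end{proof}

\begin{proposition}\label{Smallest.C}
Assume condition (2) of Theorem \ref{Introduction.B}. There is a largest submultiplicative element $q\neq1$, and it is a projection. For every state $\mu$ with $\gamma(\mu)<1$,
\[
\{a\in\M_+\mid r_\mu(a)<1\}=q\M_+q .
\]
\end{proposition}

\begin{proof}
Let $\K$ be the left side, and fix $\gamma(\mu)<\rho<1$. By Lemma \ref{Smallest.B}, each $a\in\K$ has $r_\mu(a)\leq\gamma(\mu)$. Letting $n\to\infty$ in \eqref{Three}, we find that the contractions in $\K$ are exactly the positive contractions with $\|P_\mu^ka\|\leq C\rho^k$ for all $k$. This is a $w^*$-closed condition. By Lemmas \ref{Semigroups.A} and \ref{Semigroups.B}, $\K=q\M_+q$ for a submultiplicative projection $q\neq1$.

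Let $\chi\neq1$ be submultiplicative, and suppose that $r_\mu(\chi)=1$. Choose a state $\omega$ with $\omega(\chi)<1$, and put $\mu'=(1-\epsilon)\mu+\epsilon\omega$. For small $\epsilon>0$,
\[
\gamma(\mu')\leq(1-\epsilon)\gamma(\mu)+\epsilon<1-\epsilon\leq r_{\mu'}(\chi)\leq\mu'(\chi)<1,
\]
which contradicts Lemma \ref{Smallest.B}. So $\chi\in\K$, and $\chi\leq q$. In particular, $q$ does not depend on $\mu$.
\end{proof}

From here through Proposition \ref{Groups.B}, we assume condition (2). The projection $p=1-q$ is then the smallest ideal. Write $\I=\{\omega\in\M_*\mid\omega=\omega(p\,\cdot\,p)\}$.

\begin{corollary}\label{Smallest.D}
\leavevmode
\begin{enumerate}
\item If $\omega\in\I$, then $P_\omega a=P_\omega(pap)$. Hence $\I$ is an ideal of $\M_*$.
\item Every state $\mu\in\I$ has $\gamma(\mu)=0$.
\item The elements of $G$ commute with $p$, and $pgp=0$ for $g\in\Sigma\setminus G$. Hence $G$ is open in $\Sigma$, and is a locally compact group.
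\item If $a\geq0$ and $P_\nu a=0$ for some nonzero positive $\nu$, then $ap=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from $(p\otimes1)\Delta(q)=0$. The second holds because positive group-like elements are submultiplicative. If $g\in G$, then $gqg^*$ and $g^*qg$ are submultiplicative, so both lie under $q$. If $g\in\Sigma\setminus G$, then one of $g^*g$ and $gg^*$ differs from $1$, and so lies under $q$. This proves the third claim. For the fourth, apply Lemma \ref{Semigroups.B} to the cone $\{a\geq0\mid P_\nu a=0\}$.
\end{proof}

\section{Bounding Concentration}

Approximately invariant states are easy to find, but they spread out. We need to rescale them so that they have finite and nonzero size on a fixed part of the collection. The following quantity is the right scale.

\begin{definition}
Let $\nu$ be a positive functional, let $\sigma$ be a state, and let $0<u<1$. The \emph{concentration} of $\nu$ is
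\[
m(\nu;\sigma,u)=\min\{\|P_\nu e\|\mid 0\leq e\leq1,\ \sigma(e)\geq u\}.
\]
\end{definition}

The minimum is attained by $w^*$-compactness. By Corollary \ref{Smallest.D}(4), it is positive when $\nu\neq0$ and $\sigma\in\I$.

\begin{lemma}\label{Bounding.A}
Let $\sigma\in\M_*$ and $\tau\in\I$ be states, and let $0<u,v<1$. There is a constant $K$ such that $m(\nu;\sigma,u)\leq K\,m(\nu;\tau,v)$ for all positive $\nu$.
\end{lemma}

\begin{proof}
Otherwise, there are $\nu_n$ with $m(\nu_n;\sigma,u)=1$ and $m(\nu_n;\tau,v)\to0$. Let $\K$ be the cone of bounded positive sequences $a=(a_n)$ with $\|P_{\nu_n}a_n\|\to0$. Take limits along a free ultrafilter, and write $\ell(a)$ for the $w^*$-limit of $a_n$.

The elements of $\K$ of norm less than $1$ are directed. Indeed, $a$ and $b$ are both dominated by $c(1+c)^{-1}$, where $c=a(1-a)^{-1}+b(1-b)^{-1}$. Let $\chi$ be the supremum of their limits. Rescaling, and replacing the terms outside a set of the ultrafilter by zero, we find that
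\begin{equation}\label{Limit}
\ell(a)\leq\big(\lim\|a_n\|\big)\chi\qquad(a\in\K).
\end{equation}
The choice of $\nu_n$ gives $\sigma(\chi)\leq u$ and $\tau(\chi)\geq v$.

Let $a\in\K$ have norm less than $1$, and let $\omega$ be a state. Choose states $\theta_n$ with $\theta_n(P_\omega a_n)\geq\|P_\omega a_n\|-1/n$. The sequence $(P_{\theta_n}a_n)$ is in $\K$ and has norm less than $1$, so
\[
\lim\|P_\omega a_n\|=\lim\omega(P_{\theta_n}a_n)\leq\omega(\chi).
\]
Applying \eqref{Limit} to $(P_\omega a_n)$ gives $P_\omega\ell(a)\leq\omega(\chi)\chi$. Thus $\chi$ is submultiplicative. Since $\chi\neq1$, we have $\chi\leq q$, which contradicts $\tau(\chi)>0$.
\end{proof}

\begin{lemma}\label{Bounding.B}
Let $\mu,\kappa\in\I$ be states, and write $m=m(\,\cdot\,;\mu,\frac12)$. Then $m(\kappa^{k+1})\geq\frac12m(\kappa^k)$ for some $k\geq1$.
\end{lemma}

\begin{proof}
Otherwise, there are $0\leq e_n\leq1$ with $\mu(e_n)\geq\frac12$ and $\|P_\kappa^ne_n\|\leq2^{1-n}$. Since $\gamma(\kappa)=0$, inequality \eqref{Three} applies with $\rho=\frac12$, and gives $\|P_\kappa^ke_n\|\leq3C2^{-k}$ for $k<n$. A $w^*$-cluster point $e$ of $(e_n)$ has $r_\kappa(e)\leq\frac12$, so $e\leq q$ by Proposition \ref{Smallest.C}. This contradicts $\mu(e)\geq\frac12$.
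\end{proof}

\begin{proposition}\label{Bounding.C}
Let $\Omega\in p\H$ be a unit vector, and let $0<\delta<1$. There are nets of positive functionals $\nu_i$ and $\varphi_i$, a net of vectors $\eta_i\in\H$, and a constant $K$ with the following properties:
\begin{enumerate}
\item For all $a\geq0$, $\varphi_i(a)\leq\|P_{\nu_i}a\|$. For each state $\omega$, there are $\epsilon_i\to0$ such that $|\varphi_i(P_\omega a)-\varphi_i(a)|\leq\epsilon_i\|P_{\nu_i}a\|$ for all $a\geq0$.
\item $\|\eta_i-\Omega\|\leq\delta$, and $\|a\eta_i\|^2\leq K\varphi_i(a^*a)$ for all $a\in\M$.
\item For each state $\sigma$ and each $\epsilon>0$, there are $0\leq e_i\leq1$ with $\sigma(e_i)\geq1-\epsilon$ and $\sup_i\|P_{\nu_i}e_i\|<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu=\omega_\Omega$ and $m=m(\,\cdot\,;\mu,\frac12)$. The indices are pairs $i=(F,n)$, where $F$ is a finite set of states and $n\geq1$. Define
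\[
\kappa_i=\mu\prod_{\omega\in F}\frac{\omega+\omega^2+\dots+\omega^n}{n}\in\I .
\]
Then $\|\omega\kappa_i-\kappa_i\|\to0$ for every state $\omega$. By Lemma \ref{Bounding.B}, some multiple $\nu_i$ of a power of $\kappa_i$ has $m(\nu_i)=1$ and $m(\kappa_i\nu_i)\geq\frac12$. Property (3) follows from Lemma \ref{Bounding.A}.

That lemma also gives $c>0$ with $m(\kappa_i\nu_i;\mu,\delta^2)\geq2c$ for all $i$. The norm of a positive element is the supremum of its values at states. By the minimax theorem \cite{Fan}, there is therefore a state $\theta_i$ such that $\varphi_i=\theta_i\kappa_i\nu_i$ satisfies $\varphi_i(e)\geq c$ whenever $0\leq e\leq1$ and $\mu(e)\geq\delta^2$. Property (1) holds with $\epsilon_i=\|\omega\kappa_i-\kappa_i\|$.

Put $K=1/c$. Then $\mu(e)\leq\delta^2+K\varphi_i(e)$ for all $0\leq e\leq1$, so the positive part $\beta$ of $\mu-K\varphi_i$ has norm at most $\delta^2$. Write $K\varphi_i=\omega_\xi$ and $\beta=\omega_\zeta$. Since $\mu\leq\omega_\xi+\omega_\zeta$, there is an $\M$-linear contraction $\H\oplus\H\to\H$ that sends $\xi\oplus\zeta$ to $\Omega$. The image $\eta_i$ of $\xi\oplus0$ has property (2).
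\end{proof}

\section{Characters from Approximate Invariance}\label{Characters}

Fix the data of Proposition \ref{Bounding.C}, and take limits along an ultrafilter that refines the order filter of the index set. Consider the left $\M$-module of all families $b=(b_i)$ in $\M$ for which the seminorm
\[
|b|=\sup_i\|P_{\nu_i}(b_i^*b_i)\|^{1/2}
\]
is finite. Let $\L$ be its Hilbert space completion for $\langle b,c\rangle=\lim\varphi_i(c_i^*b_i)$. Property (1) gives $\|b\|\leq|b|$, and
\begin{equation}\label{Invariance}
\lim\varphi_i\big(P_\omega(b_i^*b_i)\big)=\|b\|^2\qquad\text{for every state }\omega.
\end{equation}

Left multiplication defines a unital $*$-representation $\pi$ of $\M$ on $\L$, which need not be normal. By property (2), the weak limit $Rb=\lim b_i\eta_i$ defines a bounded operator $R:\L\to\H$ with $R\pi(a)=aR$.

For $\omega\in\M_*$, put $T_\omega b=(P_\omega b_i)$. By \eqref{Schwarz} and \eqref{Invariance},
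\[
|T_\omega b|\leq\|\omega\|\,|b|,\qquad\|T_\omega b\|\leq\|\omega\|\,\|b\| .
\]
Thus $T$ is a representation of the algebra $\M_*$ on $\L$. We extend it to the unitization $\M_*^1$, whose spectrum is $\Sigma$.

The next lemma is where we use the multiplicativity of $\Delta$ most essentially. It says that the numbers $\|T_{\omega_1}\cdots T_{\omega_n}v\|^2$ behave like the probabilities of intersections of events.

\begin{lemma}\label{Characters.A}
Let $\omega_1,\dots,\omega_n\in\M_*$ have norm $1$, and write $\omega_J=\prod_{j\in J}\omega_j$. For all $v\in\L$,
\[
\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}\|T_{\omega_J}v\|^2\geq0 .
\]
\end{lemma}

\begin{proof}
We may assume that $v$ is a family $b$. Write $\omega_j=\omega_{\xi_j,\zeta_j}$ with unit vectors. Let $\Delta^{(n)}$ be the iterated comultiplication into $n+1$ tensor factors. Define $V:\H\to\H^{\otimes(n+1)}$ by $V\xi=\xi_1\otimes\dots\otimes\xi_n\otimes\xi$, and let $Q_j$ be the projection onto $\CC\zeta_j$ in the $j$th factor.

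Slicing the factors in $J$ by the functionals $\omega_j$ turns $\Delta^{(n)}(a)$ into $\Delta^{(n-|J|)}(P_{\omega_J}a)$. Since $\Delta$ is a $*$-homomorphism, it follows that
\[
V^*\Delta^{(n)}(a)^*\Big(\prod_{j\in J}Q_j\Big)\Delta^{(n)}(a)V=\Big(\prod_{j\notin J}P_{\omega_{\xi_j}}\Big)\big((P_{\omega_J}a)^*(P_{\omega_J}a)\big).
\]
The alternating sum of the left sides is positive, because $\prod_j(1-Q_j)\geq0$. Substitute $a=b_i$, apply $\varphi_i$, and use \eqref{Invariance}.
\end{proof}

\begin{proposition}\label{Characters.B}
There are a Hilbert space $\tilde\L\supseteq\L$, a unital $*$-representation $E$ of $C(\Sigma)$ on $\tilde\L$, and a unitary representation $U$ of the abstract group $G$ on $\tilde\L$ such that
\[
E(\hat\omega)v=T_\omega v,\qquad U(g)v=\pi(g)v,\qquad U(g)E(F)U(g)^*=E(F(g^{-1}\,\cdot))
\]
for all $\omega\in\M_*$, $v\in\L$, $g\in G$ and $F\in C(\Sigma)$.
\end{proposition}

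\begin{proof}
We follow the usual proof of Krivine's representation theorem \cite{Krivine}. Let $\mathcal A$ be the algebraic tensor product of $\M_*^1$ with its complex conjugate. This is a commutative unital $*$-algebra. Write $|\alpha|^2=\alpha\otimes\bar\alpha$, and let $\K$ be the convex cone generated by the products
\[
|\alpha|^2\prod_{j=1}^n(1-|\omega_j|^2),\qquad\alpha\in\M_*^1,\quad\omega_j\in\M_*,\quad\|\omega_j\|=1,\quad n\geq0.
\]
It is closed under multiplication. The elements $|\alpha|^2$ span the self-adjoint part of $\mathcal A$. For $c\in\CC$, $t\geq0$ and $\|\omega\|=1$,
\[
2|c|^2+2t^2-|c+t\omega|^2=|c-t\omega|^2+2t^2(1-|\omega|^2),
\]
so $1$ is an order unit for $\K$.

The unital self-adjoint functionals on $\mathcal A$ that are nonnegative on $\K$ thus form a compact convex set. Let $\ell$ be an extreme point. If $s$ and $1-s$ are in $\K$, then the decomposition $\ell=\ell(s\,\cdot)+\ell((1-s)\,\cdot)$ gives $\ell(s\,\cdot)=\ell(s)\ell$. Such elements $s$ span $\mathcal A$, so $\ell$ is multiplicative, and is evaluation at a point of $\Sigma$. By the Krein--Milman theorem, every self-adjoint functional that is nonnegative on $\K$ is integration against a positive measure on $\Sigma$.

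By Lemma \ref{Characters.A}, this applies to $\alpha\otimes\bar\beta\mapsto\langle T_\alpha v,T_\beta v\rangle$ for each $v\in\L$. The functions $\hat\alpha\overline{\hat\beta}$ span a dense subalgebra of $C(\Sigma)$. Hence there is a unique unital positive map $\Phi:C(\Sigma)\to\B(\L)$ with $\Phi(\hat\alpha\overline{\hat\beta})=T_\beta^*T_\alpha$. Let $E$ be its minimal Stinespring dilation. The vector $E(\hat\omega)v$ projects onto $T_\omega v$ and has the same norm, so the two are equal.

For $g\in G$, write $\omega_g=\omega(g\,\cdot)$. Since $\Delta(g)=g\otimes g$,
\begin{equation}\label{Covariance}
P_\omega(ga)=g\,P_{\omega_g}(a),\qquad\text{and so}\qquad\pi(g)^*T_\omega\pi(g)=T_{\omega_g}.
\end{equation}
Therefore $\pi(g)^*\Phi(F)\pi(g)=\Phi(F(g\,\cdot))$. The formula $U(g)E(F)v=E(F(g^{-1}\,\cdot))\pi(g)v$ now defines the required unitaries.
\end{proof}

\section{The Regular Representation}

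We apply the construction of Section \ref{Characters} to any unit vector $\Omega\in p\H$, with $\delta=\frac14$. For $f\in L^1(G)$, write $\check f=\int f(g)g\,dg\in\M$. Let $\L_0$ be the closed span of the subspaces $\pi(\check f)\L$. The map $g\mapsto g\check f$ is norm continuous. Hence $g\mapsto\pi(g)$ is a continuous representation on $\L_0$, with integrated form $f\mapsto\pi(\check f)$. Let $\L_1$ be the closed span of the subspaces $T_\omega\L_0$ for $\omega\in\I$.

\begin{lemma}\label{Regular.A}
The space $\L_1$ is contained in $\L_0\cap\pi(p)\L$, and is invariant under $\pi(G)$ and $T$. It embeds isometrically into a multiple of $L^2(G)$, in such a way that $\pi(g)$ acts by $\lambda(g)$ and $T_\omega$ acts by multiplication by $\hat\omega$. Furthermore, $R\L_1\neq0$.
\end{lemma}

\begin{proof}
Let $\omega\in\M_*$, $f\in C_c(G)$ and $\epsilon>0$. The map $g\mapsto\omega_g$ is norm continuous. So we can write $f$ as a finite sum of Borel functions $f_j$ with disjoint supports, and choose $\omega_j\in\M_*$ with $\|\omega_g-\omega_j\|\leq\epsilon$ wherever $f_j(g)\neq0$. For a family $b$, equation \eqref{Covariance} gives
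\[
P_\omega(\check fb_i)-\sum_j\check f_jP_{\omega_j}b_i=\sum_j\int f_j(g)\,g\,P_{\omega_g-\omega_j}(b_i)\,dg .
\]
Each seminorm $a\mapsto\|P_{\nu_i}(a^*a)\|^{1/2}$ is $w^*$-lower semicontinuous, so the right side is a family with $|\cdot|\leq\epsilon\|f\|_1|b|$. Thus $T_\omega\L_0\subseteq\L_0$, and $\L_1\subseteq\L_0$. The invariance of $\L_1$ follows from \eqref{Covariance} and Corollary \ref{Smallest.D}.

If $\omega\in\I$, then $T_\omega\pi(q)=0$. The operator $E(\hat\omega)$ is normal, so its adjoint also vanishes on $\pi(q)\L$. Hence the range of $T_\omega$ is orthogonal to $\pi(q)\L$, and $\L_1\subseteq\pi(p)\L$.

For $\omega\in\I$, we have $\hat\omega\in C_0(G)\subseteq C(\Sigma)$. So $\L_1$ lies in the closed span of $E(C_0(G))\L_0$. On that space, $U$ is continuous and $C_0(G)$ acts nondegenerately. The imprimitivity theorem provides the embedding.

Finally, put $\mu=\omega_\Omega$. Choose a probability density $f$ with $|\mu^2(\check f)-1|\leq\frac14$. Choose $e=(e_i)$ by Proposition \ref{Bounding.C}(3), with $\mu^2(e_i)\geq\frac{15}{16}$. Then
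\[
\langle RT_\mu\pi(\check f)e,\Omega\rangle=\lim\langle P_\mu(\check fe_i)\eta_i,\Omega\rangle .
\]
Each term on the right is within $\frac14$ of $\mu^2(\check fe_i)$, which by the Cauchy--Schwarz inequality is within $\frac14$ of $\mu^2(\check f)$. So the limit is nonzero.
\end{proof}

\begin{lemma}\label{Regular.B}
If $f\in L^1(G)$ and $\int f\hat\omega=0$ for all $\omega\in\I$, then $f=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $\check fp=0$. Since $\I$ is an ideal, it also holds for $\hat\alpha f$, for each $\alpha\in\M_*^1$. Let $v\in L^2(G)$ be a nonzero component of a vector in $\L_1$. By Lemma \ref{Regular.A}, $(\hat\alpha f)*(\hat\beta v)=0$ for all $\alpha,\beta\in\M_*^1$.

Fix $w\in L^2(G)$. It follows that the finite measure $f(g)v(h)\overline{w(gh)}\,dg\,dh$ annihilates $\hat\alpha(g)\hat\beta(h)F(gh)$ for every bounded continuous $F$. If $\omega=\omega_{\xi,\zeta}$ and $(\varepsilon_j)$ is an orthonormal basis of $\H$, then
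\[
\overline{\hat\omega(g)}=\langle h(gh)^{-1}\zeta,\xi\rangle=\sum_j\langle h\varepsilon_j,\xi\rangle\langle(gh)^{-1}\zeta,\varepsilon_j\rangle .
\]
The partial sums are bounded, and converge uniformly on compact sets. Hence our measure annihilates $\hat\alpha(g)\overline{\hat\omega(g)}$ as well. By the Stone--Weierstrass theorem, its first marginal $f(g)\langle\lambda(g)v,w\rangle\,dg$ is zero. Taking $w=\lambda(g_0)v$, we see that $f$ vanishes almost everywhere near each $g_0\in G$.
\end{proof}

Let $\N\subseteq p\M p$ be the $w^*$-closed span of $Gp$.

\begin{proposition}\label{Regular.C}
The map $gp\mapsto\lambda(g)$ extends to an isomorphism $\N\cong L(G)$.
\end{proposition}

\begin{proof}
The predual of $\N$ is the algebra of functions $B=\{\hat\omega\mid\omega\in\I\}$. Let $z\in\N$ be the regular part of the representation $g\mapsto gp$. By Lemma \ref{Regular.A}, $R$ restricts to a nonzero intertwiner $\L_1\to p\H$, so $z\neq0$.

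Let $\omega$ and $\sigma$ be states, with $\sigma(z)=1$. Then $\omega\sigma\in\I$ and $\hat\omega\hat\sigma\in A(G)$, so $(\omega\sigma)(z)=1$. This shows that $P_\omega(1-z)\leq1-z$. Thus $z$ is an ideal, and so $z=p$.

We conclude that $\N\cong z'L(G)$ for a central projection $z'$, and that $B$ is the part of $A(G)$ supported by $z'$. Lemmas \ref{Regular.B} and \ref{Appendix.C} give $z'=1$.
\end{proof}

\section{Groups from Smallest Ideals}

It remains to show that the characters we have found exhaust the smallest ideal. Let $\S$ be the $w^*$-closed span of $\Sigma$. By Corollary \ref{Smallest.D}(3), $p\S p=\N$.

\begin{lemma}\label{Groups.A}
If $\sigma=\omega_{\Omega,\zeta}$ with $\Omega\in p\H$, then $P_\sigma(\M)\subseteq\S$.
\end{lemma}

\begin{proof}
Let $\omega\in\M_*$ vanish on $\Sigma$, and let $a\in\M$. Since $\omega(P_\sigma a)=\langle(P_\omega a)\Omega,\zeta\rangle$, it suffices to show that $(P_\omega a)\Omega=0$. We may assume that $\Omega$ is a unit vector, that $\|a\|\leq1$, and that $\omega=\omega_{\xi,\xi'}$ for unit vectors $\xi$ and $\xi'$.

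Apply Section \ref{Characters} to $\Omega$ and an arbitrary $0<\delta<1$. Since $\hat\omega=0$, Proposition \ref{Characters.B} gives $T_\omega=0$. Choose $(e_i)$ by Proposition \ref{Bounding.C}(3), with $(\omega_\xi\omega_\Omega)(e_i)\geq1-\delta^2$. Applying $RT_\omega$ to the family $(ae_i)$, we see that $P_\omega(ae_i)\eta_i$ has weak limit $0$. On the other hand,
\[
\|P_\omega(ae_i)(\eta_i-\Omega)\|\leq\delta,\qquad\|P_\omega(a(1-e_i))\Omega\|\leq\delta,
\]
the latter by \eqref{Schwarz}. Hence $\|(P_\omega a)\Omega\|\leq2\delta$.
\end{proof}

\begin{proposition}\label{Groups.B}
$p\M p=\N$.
\end{proposition}

\begin{proof}
Write $\Delta_p(b)=(p\otimes p)\Delta(b)(p\otimes p)$. Then $\Delta_p(b)=\Delta_p(pbp)$, the map $\Delta_p$ is coassociative, and it restricts to $\Delta_G$ on $\N\cong L(G)$. Fix $a\in p\M p$. For $g,h\in\Sigma$, put
\[
X_{g,h}=(pg^*\otimes ph^*)\Delta(a)(p\otimes p).
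\]
By Lemma \ref{Groups.A}, the slices of $X_{g,h}$ lie in $p\S p$, so $X_{g,h}\in\N\stensor\N$. By Lemma \ref{Appendix.B}, $X_{1,1}=\Delta_p(y)$ for some $y\in\N$. Replacing $a$ by $a-y$, we may assume that $X_{1,1}=0$. We will show that $a=0$.

Suppose first that $h=gu$ with $u\in G$. Then $X_{g,h}=(1\otimes u^*)\Delta_p(pg^*p\,a)$. This is zero if $g\notin G$, and it equals $(g^*\otimes h^*)X_{1,1}=0$ if $g\in G$.

Suppose next that $h\notin gG$. If $k\in\Sigma$ and $g^*k$ is unitary, then $k=g(g^*k)$, because $g$ and $k$ are contractions. So $g^*k$ and $h^*k$ cannot both be in $G$, and $pg^*kp\otimes ph^*kp=0$. Therefore $(pg^*\otimes ph^*)\Delta(s)(p\otimes p)=0$ for all $s\in\S$. By Lemma \ref{Groups.A}, every slice in the first factor of
\[
(\Delta_p\stensor1)X_{g,h}=(pg^*\otimes pg^*\otimes ph^*)\,(1\stensor\Delta)\Delta(a)\,(p\otimes p\otimes p)
\]
has this form. Since $\Delta_G$ is injective, $X_{g,h}=0$.

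Let $\H_0$ be the closed span of $\S p\H$. We have shown that the range of $\Delta(a)(p\otimes p)$ is orthogonal to $\H_0\otimes\H_0$. By Lemma \ref{Groups.A}, it is also contained in $\H_0\otimes\H_0$. Thus $\Delta(a)(p\otimes p)=0$, so $(\alpha\beta)(a^*a)=0$ for all states $\alpha,\beta\in\I$. Since $\I$ is an ideal, $P_{\alpha\beta}(a^*a)=0$. Corollary \ref{Smallest.D}(4) gives $a=ap=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introduction.B}]
Assume (2). Proposition \ref{Smallest.C} gives (1), and Corollary \ref{Smallest.D} with Propositions \ref{Regular.C} and \ref{Groups.B} gives the last sentence of the theorem. Let $\varphi(a)$ be the Plancherel weight of $pap$. This weight is nonzero, normal and semifinite, and $\varphi\circ P_\sigma=\varphi$ for all states $\sigma\in\I$. For any state $\omega$, we then have $\varphi\circ P_\omega=\varphi\circ P_{\sigma\omega}=\varphi$. This proves (3).

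Assume (3), and let $f$ be the largest projection on which the weight $\varphi$ vanishes. Then $\varphi(P_\omega f)=0$, so $P_\omega f\leq f$ for all states $\omega$, and $1-f$ is an ideal. If $p'$ is any ideal and $\omega(p')=1$, then $P_\omega(1-p')=0$. So $\varphi(1-p')=0$, and $1-f\leq p'$. This proves (1).

Assume (1), and let $\chi\neq1$ be positive and group-like. Since $\Delta(\chi)=\chi\otimes\chi$, the spectrum of $\chi$ is closed under squaring, and so contains $0$. For each $t>0$, the spectral projection of $\chi$ for $[0,t]$ is therefore nonzero. It is an ideal because $\chi\leq1$, so it dominates $p$. Thus $\chi p=0$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Introduction.A}]
Every ideal $p$ satisfies $\Delta(1-p)(p\otimes1)=0$. If the semigroup has division, then $1$ is its only ideal, and Theorem \ref{Introduction.B} gives $\M\cong L(G)$. The isomorphism preserves the comultiplication, because it does so on $G$. The converse is Lemma \ref{Appendix.A}. Finally, $G$ is determined as the spectrum of $A(G)$.
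\end{proof}

\section{Examples}

Characters can be very scarce. Give $[0,1]$ the operation $\min(x+y,1)$, and the sum of Lebesgue measure and a point mass at $1$. Its algebra $\M=L^\infty[0,1]\oplus\CC$ is a commutative semigroup with $\Sigma=\{0,1\}$. The smallest ideal is the point $1$. Theorem \ref{Introduction.A} shows that division excludes such failures of semisimplicity.

It is not enough to require division for central projections. The connected $ax+b$ group acts irreducibly on $L^2(0,\infty)$ by $(u(a,b)\xi)(t)=e^{ibt}a^{1/2}\xi(at)$. The change of variables $(s,t)\mapsto(s+t,s/(s+t))$ shows that $u\otimes u$ is a multiple of $u$. So $\B(L^2(0,\infty))$ is a commutative semigroup in which each $u(a,b)$ is group-like. It is a factor, and is generated by its group-like unitaries. However, multiplication by $e^{-\epsilon t}$ is also group-like, and tends to $1$ as $\epsilon\to0$. By Theorem \ref{Introduction.B}, there is no nonzero normal semifinite invariant weight.

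The smallest ideal need not be central. Let $s$ be the unilateral shift. The isometry $s\otimes s$ is a multiple of $s$, so $\Delta(s)=s\otimes s$ makes $\B(\ell^2)$ a commutative semigroup. The vector state of the first basis vector is invariant, and the smallest ideal is $1-ss^*$.

\section{Appendix: Three Lemmas on Group von Neumann Algebras}

These lemmas are standard in substance, and we include their proofs. Let $G$ be a locally compact group. Let $W$ be the unitary on $L^2(G)\otimes L^2(G)=L^2(G;L^2(G))$ given by multiplication by $h\mapsto\lambda(h)^{-1}$, where $h$ is the variable of the second factor. Then $\Delta_G(x)=W^*(1\otimes x)W$ and $(\Delta_G\stensor1)W=W_{13}W_{23}$.

\begin{lemma}\label{Appendix.A}
The semigroup $L(G)$ has division.
\end{lemma}

\begin{proof}
Suppose that $\Delta_G(e)(f\otimes1)=0$, and that $\xi$ is a unit vector in the range of $f$. Then $(1\otimes e)W(\xi\otimes v)=0$ for all $v\in L^2(G)$. So $e$ annihilates each function $h\mapsto\langle\lambda(h)^{-1}\xi,\zeta\rangle v(h)$. These functions span a dense subspace, and $e=0$.
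\end{proof}

\begin{lemma}\label{Appendix.B}
If $X\in L(G)\stensor L(G)$ satisfies $(\Delta_G\stensor1)X=(1\stensor\Delta_G)X$, then $X=\Delta_G(y)$ for some $y\in L(G)$.
\end{lemma}

\begin{proof}
Put $Y=WXW^*$. Since $(1\stensor\Delta_G)X=W_{23}^*X_{13}W_{23}$, we have $(\Delta_G\stensor1)Y=Y_{13}$. Each slice $x=(1\stensor\omega)Y$ thus satisfies $\Delta_G(x)=x\otimes1$, and by symmetry is a scalar. So $Y=1\otimes y$ for some operator $y$. If $\varrho$ is the right regular representation, then $Y$ commutes with $W(1\otimes\varrho(g))W^*=\lambda(g)\otimes\varrho(g)$. Hence $y\in\varrho(G)'=L(G)$.
\end{proof}

\begin{lemma}\label{Appendix.C}
Let $z\in L(G)$ be a nonzero central projection, and let $B\subseteq A(G)$ consist of the functionals supported by $z$. If $B$ is closed under products, and no nonzero $f\in L^1(G)$ annihilates $B$, then $z=1$.
\end{lemma}

\begin{proof}
Let $u\in A(G)\cap L^2(G)$ and $\xi\in C_c(G)$. Then $u(x\lambda(\xi))=\langle x\xi,\bar u\rangle$ for $x=\lambda(g)$, and hence for all $x\in L(G)$. So if $u$ is supported by a central projection, then $\bar u$ is in the range of that projection.

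Suppose that $z\neq1$. Choose $\xi_0,\xi_1\in C_c(G)$ with $z\xi_0\neq0$ and $(1-z)\xi_1\neq0$, and put
\[
u_0(g)=\langle\lambda(g)\xi_0,z\xi_0\rangle,\qquad u_1(g)=\langle\lambda(g)\xi_1,(1-z)\xi_1\rangle .
\]
Each $\bar u_j$ is an integral of right translates of an $L^2$ function over a compact set, so $u_j\in L^2(G)$. For $u\in B$, the product $uu_0$ is in $B\cap L^2(G)$, and is therefore orthogonal to $u_1$. Thus $u_0\bar u_1\in L^1(G)$ annihilates $B$. But this function is continuous, and is nonzero at the identity.
\end{proof}

\end{document}
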